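\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\rad}{\mathit{rad}}

\title{\textbf{A short proof of the PTAS for $k$-tour cover on the plane
for moderately large~$k$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$k$-tour cover problem}, also known as \emph{capacitated vehicle
routing}, $n$ points in the Euclidean plane must be served by round trips from
a common origin, at most $k$ points per trip, using as little total length as
possible.

Adamaszek, Czumaj and Lingas obtained a polynomial-time approximation scheme
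(PTAS) for $k\le 2^{\log^{\delta}n}$, where $\delta>0$ depends on the accuracy.
Their proof calls the quasi-polynomial scheme of Das and Mathieu.

We prove their theorem from first principles, with $\delta=1/12$ and a
deterministic algorithm. The main device is to halve every tour recursively by
its number of points. The pieces have only $\O(\log k)$ different sizes, so a
dynamic program can respect the capacities exactly, and no tour ever has to be
repaired.
\end{abstract}

\section{Introduction}

An instance of the \emph{$k$-tour cover problem} ($k$-TC) consists of a set $P$
of $n$ points in the Euclidean plane, an origin $O\notin P$, and an integer $k$.
A \emph{tour} leaves $O$, visits at most $k$ points of $P$, and returns to $O$.
A \emph{cover} is a family of tours that visits every point, and one asks for a
cover of least total length. In the language of vehicle routing \cite{DR59},
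$O$ is the depot and $k$ is the capacity of a vehicle.

Haimovich and Rinnooy Kan \cite{HK85} gave a PTAS for $k$ up to a constant
times $\log\log n$, and Asano et al.\ \cite{AKTT97} reached
$k=\O(\log n/\log\log n)$. Das and Mathieu \cite{DM15} found a quasi-polynomial
time approximation scheme (QPTAS) for all $k$. Adamaszek, Czumaj and Lingas
\cite{ACL10} then showed how to shrink an instance to
$(k\log n/\eps)^{\O(1)}$ points. Running the QPTAS on the shrunken instance,
they obtained a PTAS for $k\le 2^{\log^{\delta}n}$ with $\delta=\delta(\eps)>0$.

Most of the difficulty of that theorem lies in the QPTAS. A piece of a tour
inside a square may contain any number of points up to $k$, and a dynamic
program cannot afford to count the pieces of every size. Das and Mathieu build
on Arora's structure theorem \cite{A98} and round the sizes. This overloads
some tours, so they must remove points and prove that these can be served
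cheaply. Jayaprakash and Salavatipour \cite{JS23} instead group and exchange
pieces, and serve the displaced points by randomly sampled extra tours. Sitters
\cite{S25} achieves time $n^{\O_\eps(\log\log n)}$ by rounding a linear program
and solving an auxiliary problem about paths. Either of these later schemes,
combined with \cite{ACL10}, makes $\delta$ independent of $\eps$. Very recently,
Friggstad et al.\ \cite{FGMRS26} announced a PTAS for Euclidean capacitated
vehicle routing, which would contain the theorem as a special case. We have not
had access to the text of that preprint, so we cannot compare methods with it.

Our \textbf{main result} is a short, self-contained proof of the theorem of
\cite{ACL10}, with $\delta=1/12$. What we offer is the proof, not a new range
of $k$. Rather than cutting a tour where it crosses the boundary of a square,
we cut it into two halves with equally many points, cut the halves again, and
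so on. Then only $\O(\log k)$ sizes occur, and none has to be rounded. At each
cut the tour makes a detour to a portal of the smallest quadtree square
containing the piece being cut. The detour is short compared with that piece,
and there are only $\lceil\log k\rceil$ rounds of cutting. The proof needs no
patching lemma, no bound on the number of crossings, no linear program, no
repair of overloaded tours, and no algorithm for the TSP.

Several ingredients are borrowed. The plan of shrinking the instance and then
spending quasi-polynomial time on it comes from \cite{ACL10}, as does the use
of $\Theta(k/\eps)$ rays. The radial lower bound, and the idea of solving the
farthest points carefully and the others by a simple partitioning heuristic,
go back to \cite{HK85}. The shifted quadtree with portals is Arora's
\cite{A98}, and we spread the portals over the whole square as Talwar does
\cite{T04}. Counting pieces of tours by type follows \cite{DM15}. Splitting a
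path at its middle vertex is the recursion of Savitch \cite{Sav70}, used for
routing by Chekuri and P\'al \cite{CP05}. We do not know of an earlier use of it
to enforce the capacities in $k$-TC.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:PTAS} contains the
whole proof, and Section~\ref{sec:final} comments on its reach.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$, and arithmetic on real numbers has unit cost. We
assume that $k\ge2$, since $k=1$ is trivial, and that $1/\eps$ is a positive
integer. We aim at the ratio $1+9\eps$, which suffices after rescaling $\eps$.

We write $|xy|$ for the distance between $x$ and $y$, and $|T|$ for the length
of a tour $T$. The least length of a cover of $X$ is $\opt(X)$, and
$\opt=\opt(P)$. In auxiliary instances, points may coincide with each other or
with $O$; each still uses one unit of capacity. We use the following two
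consequences of the triangle inequality without comment. A tour does not get
longer when some of its stops are skipped. Moving one stop by a distance
$\lambda$ changes the length of a tour by at most $2\lambda$.

Let $r(p)=|Op|$, and let $\rad(X)=\frac2k\sum_{p\in X}r(p)$ be the \emph{radial
cost} of $X$. A tour has at most $k$ points and must reach the farthest of them
and come back. This gives the bound of \cite{HK85}.

\begin{fact}\label{fact:rad}
If a tour $T$ visits the nonempty set $X$, then
$\rad(X)\le 2\max_{p\in X}r(p)\le|T|$.
\end{fact}

\section{PTAS for moderately large $k$}
\label{sec:PTAS}

We first show that all but the $N$ farthest points can be served along rays,
where
\[
  s=k/\eps,\qquad M=2s\cdot3^{1/\eps},\qquad N=kM .
\]
We then approximate instances with at most $N$ points in time quasi-polynomial
in $N$.

\subsection{Covering close points along rays}

\begin{lemma}\label{lem:rays}
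Given $B\subseteq P$, one can find in time $\O(n\log n+s)$ a cover of $B$ of
length at most $(1+\pi\eps)\,\rad(B)+2s\rho$, where $\rho$ is any upper bound on
the distances of the points of $B$ from $O$.
\end{lemma}

\begin{proof}
Take $s$ equally spaced rays from $O$ and rotate each $p\in B$ about $O$ onto
the nearest ray. On each ray, list the points by decreasing distance and cut
the list into groups of $k$; the last group may be smaller. Serve each group by
one round trip along the ray.

The first trip on a ray has length at most $2\rho$. Every later trip has length
at most the radial cost of the preceding group, because that group has $k$
points and each is at least as far from $O$ as the trip goes. The total is thus
at most $2s\rho+\rad(B)$. A point $p$ was moved by at most $\pi r(p)/s$, so
moving the points back adds at most
$\sum_{p\in B}2\pi r(p)/s=\pi\eps\,\rad(B)$.
\end{proof}

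\subsection{Reduction to an instance with at most $N$ points}

\begin{lemma}\label{lem:reduce}
There is $\rho\ge0$ such that the sets $A=\{p\in P: r(p)>\rho\}$ and
$B=P\setminus A$ satisfy $|A|\le N$ and
\[
  \opt(A)+\rad(B)+2s\rho\ \le\ (1+\eps)\,\opt .
\]
\end{lemma}

\begin{proof}
Let $T_1,T_2,\dots$ be the tours of an optimal cover and let $\rho_t$ be the
largest distance of a point of $T_t$ from $O$. Number the tours so that
$\rho_1\ge\rho_2\ge\cdots$, and continue the sequence by empty tours with
$\rho_t=0$. We have
\[
  \sum_{t=1}^M 2\rho_t\le\opt
  \qquad\text{and}\qquad
  \sum_{t=1}^M\frac1{t+s}\ \ge\ \ln\frac{M+s+1}{s+1}\ >\ \frac1\eps .
\]
Hence some $t\le M$ satisfies $2\rho_t\le\eps\,\opt/(t+s)$. Put $\rho=\rho_t$.

Every point of $A$ lies on one of $T_1,\dots,T_{t-1}$. Therefore $|A|\le N$ and
$\opt(A)\le\sum_{j<t}|T_j|$. These tours contain fewer than $kt$ points of $B$,
which contribute at most $2t\rho$ to $\rad(B)$. By Fact~\ref{fact:rad}, the
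other points of $B$ contribute at most $\sum_{j\ge t}|T_j|$. Altogether,
\[
  \opt(A)+\rad(B)+2s\rho\ \le\ \opt+2(t+s)\rho\ \le\ (1+\eps)\,\opt. \qedhere
\]
\end{proof}

\subsection{Grid, squares, and portals}
\label{sec:grid}

Let $A$ now be any nonempty set of at most $N$ points of $P$. Scale the plane so
that $O=(0,0)$ and the farthest point of $A$ is at distance $L=N/\eps$. Move
each point to a nearest integer point, and call the result $A'$. It lies in
$[-L,L]^2$. Passing between $A$ and $A'$ changes the length of any cover by at
most
\begin{equation}\label{eq:snap}
  2N\ =\ 2\eps L\ \le\ \eps\,\opt(A).
\end{equation}

Set
\[
  h=\lceil\log 4L\rceil,\qquad d=\lceil\log k\rceil,\qquad g=8hd/\eps .
\]
For a \emph{shift} $\sigma\in\{0,\dots,2^{h-1}-1\}$, the \emph{root} is the
square $[-L-\sigma,\,-L-\sigma+2^h)^2$. It contains $[-L,L]^2$. Divide it into
four equal half-open \emph{children}, and continue down to side $1$. From now on
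a \emph{square} is a member of this quadtree. Each unit square contains exactly
one integer point.

The \emph{portals} of a square $Q$ of side $w$ are the centers of the cells of a
regular $g\times g$ subdivision of $Q$. Every point of $Q$ is within distance
$w/g$ of one of them. Let $\Pi(Q)$ consist of $O$ and the portals of $Q$ and of
all its ancestors.

For a sequence $S$ of integer points in $[-L,L]^2$, let $\ell(S)$ be the length
of the path through $S$, let $Q(S)$ be the smallest square containing $S$, and
let $w(S)$ be the side of $Q(S)$.

\begin{claim}\label{claim:shift}
If the points of $S$ do not all coincide and $\sigma$ is uniformly random, then
$\mathbf{E}[w(S)]\le 4h\,\ell(S)$.
\end{claim}

\begin{proof}
We have $w(S)=2^{i+1}$ for some $0\le i<h$, and then no square of side $2^i$
contains $S$. For fixed $i<h$, the squares of side $2^i$ are bounded by lines
whose integer offset is uniform modulo $2^i$. The width and the height of $S$
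are integers not exceeding $\ell(S)$. So these lines separate $S$ with
probability at most $2\ell(S)/2^i$, and
$\mathbf{E}[w(S)]\le\sum_{i<h}2^{i+1}\cdot2\ell(S)/2^i=4h\,\ell(S)$.
\end{proof}

\subsection{Requests and the dynamic program}

Let $K$ be the set of positive integers of the form $\lfloor k/2^j\rfloor$ or
$\lceil k/2^j\rceil$ with $j\ge0$. Then $|K|\le2d+2$, and with any $c\ge2$ the
set $K$ contains $\lfloor c/2\rfloor$ and $\lceil c/2\rceil$.

A \emph{request} is a triple $(a,b,c)$ with \emph{ends} $a,b$ in the plane and
\emph{capacity} $c\in K$. It asks for a walk from $a$ to $b$ that serves at most
$c$ points of $A'$; a walk may pass a point without serving it. To \emph{halve}
a request with $c\ge2$ \emph{at $x$} is to replace it by the two requests
\[
  (a,x,\lfloor c/2\rfloor)\qquad\text{and}\qquad(x,b,\lceil c/2\rceil).
\]
A \emph{list for $Q$} is a multiset of requests with ends in $\Pi(Q)$ and total
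capacity at most $Nk$. For each square $Q$ and each list $R$ for $Q$ we define
a number $D(Q,R)$.

Suppose that $Q$ is a unit square with integer point $z$. If the total capacity
of $R$ is at least the number of points of $A'$ at $z$, then
\[
  D(Q,R)=\sum_{(a,b,c)\in R}\bigl(|az|+|zb|\bigr),
\]
and otherwise $D(Q,R)=\infty$. If $Q$ has children $Q_1,\dots,Q_4$, then
$D(Q,R)$ is the least of the following values:
\begin{itemize}
\item[(H)] $D(Q,R')$, where $R'$ arises by halving one request of $R$ at a
  portal of $Q$;
\item[(P)] $\sum_{j=1}^4D(Q_j,R_j)$, where $R$ is partitioned into possibly
  empty lists $R_1,\dots,R_4$.
\end{itemize}
Halving preserves the total capacity and increases the number of requests, which
never exceeds $Nk$. Also $\Pi(Q)\subseteq\Pi(Q_j)$. So the recursion is well
defined. Let $D_\sigma$ be its value for the root and the list of $N$ copies of
$(O,O,k)$.

\begin{lemma}\label{lem:dp}
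In time $2^{\O(\eps^{-4}\log^{12}N)}$ one can compute $D_\sigma$ and, if it is
finite, a cover of $A'$ of length at most $D_\sigma$.
\end{lemma}

\begin{proof}
By induction, a finite $D(Q,R)$ is the total length of a family of walks that
meet the requests of $R$, one walk per request, and together serve all points of
$A'$ in $Q$. In a unit square we use the walks $a\to z\to b$. In case (H) we
concatenate at $x$ the walks of the two halves, and in case (P) we take the
union of the four families. The walks that realize $D_\sigma$ form a cover.

Since $k$ and $1/\eps$ are at most $N$, both $h$ and $d$ are $\O(\log N)$. Thus
$|\Pi(Q)|\le1+(h+1)g^2=\O(\eps^{-2}\log^5N)$, and the number of distinct requests
with ends in $\Pi(Q)$ is at most $\tau=\O(\eps^{-4}\log^{11}N)$. A square
therefore has at most $Z=(Nk+1)^\tau=2^{\O(\eps^{-4}\log^{12}N)}$ lists. There
are $N^{\O(1)}$ squares, and each entry is a minimum of at most $\tau g^2+Z^4$
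values.
\end{proof}

\subsection{Halving the optimal tours}

\begin{lemma}\label{lem:halve}
Some shift $\sigma$ satisfies $D_\sigma\le(1+\eps)\,\opt(A')$.
\end{lemma}

\begin{proof}
Take an optimal cover of $A'$. Add empty tours until there are exactly $N$ tours,
and append dummy stops at $O$ until every tour has exactly $k$ stops between its
start and its end. The total length does not change.

\emph{Blocks.} The sequence of the $k$ stops of a tour is a \emph{block} of
depth $0$. A block is \emph{final} if all its stops are at the same position.
Any other block, with $c$ stops say, is cut into its first $\lfloor c/2\rfloor$
and its last $\lceil c/2\rceil$ stops. These two halves are blocks of the next
depth. Blocks of equal depth are disjoint, and a block of depth $d$ has only one
stop. Hence
\begin{equation}\label{eq:blocks}
  \sum_{S\text{ not final}}\ell(S)\ \le\ d\cdot\opt(A').
\end{equation}
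Note that the blocks do not depend on $\sigma$.

\emph{Detours.} For each block $S$ that is not final, let $x(S)$ be a portal of
$Q(S)$ nearest to the last stop of the first half of $S$. Insert $x(S)$ into the
tour between the two halves. This lengthens the tour by at most $2w(S)/g$, and
different blocks use different edges. Let $W$ be the total length after all
insertions. By Claim~\ref{claim:shift} and \eqref{eq:blocks}, for a random shift
\[
  \mathbf{E}[W]\ \le\ \opt(A')+\frac2g\cdot4h\cdot d\cdot\opt(A')
  \ =\ (1+\eps)\,\opt(A').
\]
It remains to show that $D_\sigma\le W$ for every $\sigma$.

\emph{Following the recursion.} Give a block $S$ with $c$ stops the request
$(a,b,c)$, where $a$ and $b$ come immediately before and after $S$ in the
modified tour. Blocks of depth $0$ get $(O,O,k)$. Halving the request of a
non-final block $S$ at $x(S)$ gives exactly the requests of its two halves.

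Start at the root with the $N$ blocks of depth $0$. In a square $Q$ that has
children, proceed as follows. While some current block $S$ has $Q(S)=Q$, replace
it by its two halves. Such a block is not final and $x(S)$ is a portal of $Q$,
so this is an option of type (H). When no such block is left, every current
block lies within one child of $Q$, and we pass it to that child. This is an
option of type (P).

Throughout, the current blocks of a square partition the stops in that square.
So the blocks that reach a unit square with integer point $z$ are final, and
their total capacity is at least the number of points of $A'$ at $z$. Each of
them pays $|az|+|zb|$, which is the length of the modified tour from its $a$ to
its $b$. Over all unit squares, these parts make up the modified tours exactly.
Our choices therefore have total value $W$, and $D_\sigma\le W$.
\end{proof}

We run the dynamic program for all $2^{h-1}=N^{\O(1)}$ shifts, keep the best
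cover, and move the points back. By \eqref{eq:snap} and Lemmas~\ref{lem:dp}
and~\ref{lem:halve}, the result has length at most
$(1+\eps)^2\opt(A)+\eps\,\opt(A)$. This proves the following.

\begin{corollary}\label{cor:small}
For a set $A$ of at most $N$ points, a cover of length at most
$(1+4\eps)\,\opt(A)$ can be computed in time $2^{\O(\eps^{-4}\log^{12}N)}$.
\end{corollary}

\subsection{PTAS for $k\le2^{\log^{1/12}n}$}

\begin{theorem}\label{thm:main}
The $k$-TC problem on the plane has a deterministic PTAS for all
$k\le2^{\log^{1/12}n}$.
\end{theorem}

\begin{proof}
Sort $P$ by decreasing distance from $O$. For each $i=0,1,\dots,\min\{N,n\}$,
cover the first $i$ points by Corollary~\ref{cor:small} and the other points by
Lemma~\ref{lem:rays}. Output the shortest of the resulting covers of $P$.

For one value of $i$, the two sets are the $A$ and $B$ of
Lemma~\ref{lem:reduce}. Since $\pi<4$, the output has length at most
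\[
  (1+4\eps)\bigl(\opt(A)+\rad(B)+2s\rho\bigr)
  \ \le\ (1+4\eps)(1+\eps)\,\opt\ \le\ (1+9\eps)\,\opt .
\]
The running time is $\O(Nn\log n)+2^{\O(\eps^{-4}\log^{12}N)}$. We have
$\log N=\O(\log k+1/\eps)$, so the bound on $k$ gives
$\log^{12}N=\O(\log n+\eps^{-12})$. The time is thus at most
$2^{\O(\eps^{-16})}\,n^{\O(\eps^{-4})}$, which is polynomial for every fixed
$\eps$.
\end{proof}

\section{Final remarks}
\label{sec:final}

We have proved the main theorem of \cite{ACL10}, with an absolute constant
$\delta$, without calling any other approximation scheme. If
$k\le2^{\log^{\delta}n}$ for a fixed $\delta<1/12$, the same estimate of the
running time gives $n^{1+o(1)}$ for every fixed $\eps$.

From Section~\ref{sec:grid} up to Corollary~\ref{cor:small}, all we used about
$N$ is that it is an integer with $N\ge\max\{|A|,k,1/\eps\}$. Since one may
assume $k\le n$, that part is by itself a deterministic QPTAS for every $k$. It
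is slower than the scheme of \cite{S25}, and we have not tried to lower the
exponent $12$. The method does not give polynomial time for all $k$, because a
list records the multiplicities of polylogarithmically many different requests.

\end{document}
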